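\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{On Length-preserving and Area-preserving Flow of Convex Closed Plane Curves with Arbitrary Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be any smooth function on $(0,\infty)$ with $F'>0$. We show that the length-preserving and area-preserving flows with speed $F(k)$ deform every convex closed plane curve smoothly into a circle if and only if $F$ is unbounded above, and we find the optimal rate of convergence. For every $F$ and every convex body, we also construct a weak solution which becomes smooth in finite time and converges to a circle.
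\end{abstract}

\section{Introduction.}

Nonlocal curvature flows move a curve by a function of its curvature, corrected by a global term which holds some geometric quantity fixed. In the plane they take the form
\begin{equation}\label{flow}
X_t=\left[F(k)-\lambda(t)\right]\mathbf{N}_{in},\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $X_0$ is a smooth convex closed curve,\footnote{A convex curve is simple and has strictly positive curvature. A convex body is any compact convex set with nonempty interior.} $k$ is the curvature and $\mathbf N_{in}$ is the inward unit normal. Our only standing assumption on the speed is parabolicity:
\[
F:(0,\infty)\to\mathbb R\ \text{ is smooth and }F'>0 .
\]
Let $L$ be the length, $A$ the enclosed area and $s$ the arc length. The length-preserving (LP) and area-preserving (AP) flows correspond to
\[
\lambda_{LP}=\frac1{2\pi}\int F(k)\,k\,ds,\qquad \lambda_{AP}=\frac1L\int F(k)\,ds .
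\]
Chebyshev's integral inequality gives $\lambda_{AP}\le\lambda_{LP}$. To treat both flows and those between them at once, we call $\lambda$ \emph{admissible} if it is a smooth function of $L$, $A$, $\int F(k)k\,ds$ and $\int F(k)\,ds$, and $\lambda_{AP}\le\lambda\le\lambda_{LP}$ on every convex closed curve.

For $F(k)=k$, convergence to a circle is due to Gage \cite{Ga} (AP) and Ma--Zhu \cite{MZ} (LP). Tsai and Wang \cite{TW} proved it for both flows when $F(k)=k^\alpha$, $\alpha>0$, and for two further admissible terms when $\alpha\ge1$. See also \cite{Si} for hypersurfaces and \cite{LW} for recent anisotropic versions. Bertini and Sinestrari \cite{BS}, working in all dimensions, allowed nonhomogeneous speeds with $F(\infty)=\infty$ which satisfy
\begin{equation}\label{old}
F(0+)=0,\quad \lim_{k\to0}kF'=0,\quad \lim_{k\to0}\frac{k^2F'}{F}=0,\quad \lim_{k\to\infty}\frac{k^2F'}{F}=\infty
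\end{equation}
and $kF''+2F'\ge0$. For the LP flow of curves, Gao and Pan \cite{GP} proved convergence without the last inequality. They record as open the question, raised by Lin and Tsai \cite{LT}, whether it is enough that $F(k)/k$ be positive and increasing. On the other side, Gao, Pan and Tsai \cite{GPT1,GPT2} found blow-up examples for speeds of the type $-k^{-\alpha}$, and showed that global solutions of those flows converge.

We determine exactly which speeds give convergence for all initial curves. Below, $u(\theta,t)$ is the support function of $X(\cdot,t)$.

\begin{theorem}\label{A}
Assume that $F$ is unbounded above and $\lambda$ is admissible. For every smooth convex closed curve $X_0$, the flow \eqref{flow} has a smooth convex solution for all $t\in[0,\infty)$. It converges to a fixed circle, of radius $R$ and support function $u_\infty$, and for every $m\ge0$
\begin{equation}\label{rate}
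\|u(\cdot,t)-u_\infty\|_{C^m(S^1)}\le C_me^{-\omega t},\qquad \omega=\frac{3F'(1/R)}{R^2}.
\end{equation}
For the LP flow $R=L(0)/2\pi$, and for the AP flow $R=\sqrt{A(0)/\pi}$.
\end{theorem}

\begin{theorem}\label{B}
Assume that $F$ is bounded above and $\lambda$ is admissible. For every $\tau>0$, the smooth convex closed curves whose curvature blows up before time $\tau$ are dense, in the Hausdorff metric, among all convex closed curves. If the curvature of a solution does not blow up in finite time, then that solution satisfies the conclusions of Theorem \ref{A}.
\end{theorem}

Thus all the conditions in \eqref{old} can be dropped, and the one remaining condition is necessary. Theorem \ref{A} covers $\log k$, $k-1/k$, $ke^{-1/k}$, and unbounded speeds with arbitrarily irregular growth. It answers the question of Lin and Tsai affirmatively, since their condition gives $F'>0$ and $F(k)\ge F(1)k$ for $k\ge1$. By Theorem \ref{B}, speeds such as $\arctan k$ produce singularities from curves arbitrarily Hausdorff-close to a circle. The exponent $\omega$ is optimal, as we show in the Appendix.

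If weak solutions are allowed, no hypothesis is needed on the size of $F$ or on the regularity of the initial curve. The definition is given in Section \ref{weak}.

\begin{theorem}\label{C}
For every $F$ and every convex body $\K_0$, the LP flow and the AP flow each have a weak solution $\K_t$, $t\in[0,\infty)$, starting from $\K_0$. There is a time $T_0$, depending only on $F$ and the perimeter and area of $\K_0$, after which $\partial\K_t$ is a smooth convex solution satisfying \eqref{rate}. If $F$ is unbounded above, $\partial\K_t$ is $C^{1,1}$ for all $t>0$. If $\partial\K_0$ is a smooth convex curve, the weak solution can be chosen to agree with the smooth one while the latter exists.
\end{theorem}

We do not prove uniqueness of weak solutions.

The curvature bounds in \cite{TW,BS,GP} rest on Tso's method \cite{T}, which is where the growth conditions enter. We use two other estimates. The first bounds $F(k)$ from above in terms of its minimum, by comparison with a local flow. It uses the Wirtinger inequality and a monotone integral as in Gage--Hamilton \cite{GH}, with time weights familiar from the theory of gradient flows \cite{Br}. The second bounds $F(k)$ from below in terms of a \emph{small} multiple of its oscillation. It applies the two-point maximum principle of Kruzhkov and Andrews--Clutterbuck \cite{AC} to arc length. Neither estimate involves derivatives of $F$, and together they bound the speed.

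\section{LP and AP flow with general speed; the proof of Theorem \ref{A}.}

In this section $F$ may be bounded or unbounded, and $\lambda$ is admissible.

\subsection{Short time existence of the flow.}

We parametrize by the outward normal angle $\theta\in S^1$. Integrals without limits are over $S^1$ with respect to $d\theta$, and $\|\cdot\|$ is the $L^2(S^1)$ norm. Put
\[
\rho=\frac1k=u_{\theta\theta}+u,\qquad G(y)=-F(1/y),\qquad w=G(\rho),\qquad \mu=-\lambda .
\]
Then $G'>0$, and $F$ is unbounded above exactly when $G(0+)=-\infty$. The flow is equivalent to
\begin{equation}\label{eq}
u_t=w-\mu,\qquad \rho_t=w_{\theta\theta}+w-\mu .
\end{equation}
The second equation is quasilinear parabolic, and $\mu$ is a smooth functional of $\rho\in C^0(S^1)$. The usual contraction argument in H\"older spaces therefore gives a unique smooth convex solution on a maximal interval $[0,T)$; compare \cite[\S2.1]{TW}.

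We use the following standard regularity statement.
\begin{quote}
(R) If $0<c\le\rho\le C$ on $S^1\times[t_0,t_1)$, then for each $\sigma>0$ all derivatives of $\rho$ are bounded on $S^1\times[t_0+\sigma,t_1)$. The bounds depend only on $c,C,\sigma$, the order, $G|_{[c,C]}$ and the formula for $\lambda$. If $t_1<\infty$, the solution extends past $t_1$.
\end{quote}
Indeed, $\rho_t=(G'(\rho)\rho_\theta)_\theta+w-\mu$ is then uniformly parabolic with bounded source. Hence $\rho$, and so $\mu$, is H\"older continuous, and Schauder estimates can be iterated \cite{LSU}.

Admissibility means
\begin{equation}\label{adm}
\frac1{2\pi}\int w\le\mu\le\frac1L\int w\rho .
\end{equation}
In particular $\min w\le\mu\le\max w$, so $|w-\mu|\le\osc w$. Also
\begin{equation}\label{LA}
L'=\int(w-\mu)\le0,\qquad A'=\int(w-\mu)\rho\ge0 .
\end{equation}
Fix numbers $L_0\ge L(0)$ and $0<A_0\le A(0)$, and set $d=A_0/L_0$ and $\bar\rho(t)=L(t)/2\pi$. The inradius of a convex curve is at least $A/L$ by Bonnesen's inequality \cite{S}. So each $X(\cdot,t)$ encloses a disc of radius $d$. The isoperimetric inequality gives
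\begin{equation}\label{mean}
2d\le\bar\rho\le L_0/2\pi .
\end{equation}
We write
\[
O(t)=\osc w(\cdot,t),\qquad P(t)=\max w(\cdot,t)-G(d/4),
\]
and note that $P>0$ by \eqref{mean}.

\subsection{Upper bound of the curvature; comparison with a local flow.}

\begin{lemma}\label{local}
There is a constant $C_1$, depending only on $L_0$ and $A_0$, such that
\[
O(t)\le C_1\Big(\max_{[s,t]}P+\frac1{t-s}\Big),\qquad 0\le s<t<T .
\]
\end{lemma}

\begin{proof}
We may assume $G(0+)=-\infty$. Indeed, changing $G$ below both $d/4$ and the minimum of $\rho$ on $S^1\times[s,t]$ affects neither \eqref{eq}, with the same function $\mu$, nor the assertion. In this proof $C$ depends only on $L_0,A_0$. Put
\[
b=\max_{S^1\times[s,t]}w,\quad B=b-G(d/4)=\max_{[s,t]}P,\quad \sigma=\min\Big\{t-s,\frac d{2B}\Big\},\quad t_0=t-\sigma .
\]
Let $r(\theta,\tau)>0$ be the maximal smooth solution, within $t_0\le\tau\le t$, of the local equation
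\[
r_\tau=-(V_{\theta\theta}+V),\qquad V=b-G(r),\qquad r(\cdot,t_0)=\rho(\cdot,t_0).
\]
The difference $z=\rho-r$ satisfies $z_\tau=(az)_{\theta\theta}+az+(b-\mu)$, where $a=\int_0^1G'(r+\xi z)\,d\xi>0$. Since $b\ge\mu$, the maximum principle gives
\begin{equation}\label{comp}
r\le\rho,\qquad V\ge b-w\ge0,\qquad \int r\le L_0 .
\end{equation}

\emph{Step 1.} Take the origin at the center of a disc of radius $d$ enclosed by $X(\cdot,t_0)$, and let $h=u(\cdot,t_0)-\int_{t_0}^\tau V\,d\tau'$. Then $h_{\theta\theta}+h=r$. At a spatial minimum of $h$ we have $r\ge h$, so $h_\tau\ge-B$ there as long as $h\ge d/4$. Hence $h\ge d-B\sigma\ge d/2$, and for every $\varphi$
\[
\int_\varphi^{\varphi+\pi}r\sin(\theta-\varphi)\,d\theta=h(\varphi)+h(\varphi+\pi)\ge d .
\]
Let $\eta=d/2L_0$. If $r<d/4$ on $(\varphi+\eta,\varphi+\pi-\eta)$, the left side would be less than $d/2+\eta L_0=d$. So every component of $\{r<d/4\}=\{V>B\}$ is an interval of length less than $\pi-2\eta$. Wirtinger's inequality on these intervals gives
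\[
\|V\|\le\|(V-B)_+\|+\sqrt{2\pi}B\le q\|V_\theta\|+\sqrt{2\pi}B,\qquad q=1-\frac{2\eta}\pi<1 .
\]
Therefore $D:=\|V_\theta\|^2-\|V\|^2\ge\frac12(1-q^2)\|V_\theta\|^2-CB^2$. Since $\min V\le B$, we get
\begin{equation}\label{VD}
\max V\le B+\sqrt{2\pi}\|V_\theta\|\le C\big(B+\sqrt{D_+}\big).
\end{equation}

\emph{Step 2.} We have
\[
D'=-2\int V_\tau(V_{\theta\theta}+V)=-2\int G'(r)r_\tau^2\le0 .
\]
By \eqref{VD}, $V$ stays bounded, so $r$ stays away from zero. As $r\le\rho$, the solution $r$ exists on all of $[t_0,t]$. Now let
\[
\Phi(y)=By+\int_y^{d/4}\big(b-G(\xi)\big)\,d\xi,\qquad E=\int\Phi(r).
\]
Considering $r\le d/4$ and $r\ge d/4$ separately, and using $V\ge0$, we see that $0\le\Phi(r)\le Br+\frac d4V$. Since $\Phi'(r)=B-V$, we have $E'=-D-B\int V\le-D$. Consequently
\[
\frac d{d\tau}\Big[(\tau-t_0)^2D+2(\tau-t_0)E\Big]\le2E\le2BL_0+\frac d2\int V .
\]
Also $\int_{t_0}^t\int V=\int r(\cdot,t_0)-\int r(\cdot,t)\le L_0$. Integration gives
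\[
\sigma^2D(t)\le2BL_0\sigma+\tfrac12dL_0\le\tfrac32dL_0 .
\]
By \eqref{comp} and \eqref{VD}, $O(t)\le\max V(\cdot,t)\le C(B+1/\sigma)$. The lemma follows because $1/\sigma\le1/(t-s)+2B/d$.
\end{proof}

\subsection{Lower bound of the curvature; a two-point estimate.}

Let
\[
\ell(\theta,x,t)=\int_{\theta-x}^{\theta+x}\rho(\varphi,t)\,d\varphi
\]
be the length of the arc whose normal angles lie within $x$ of $\theta$.

\begin{lemma}\label{two}
Let $0<\delta\le1$, $y>0$ and $0\le s<t<T$, and suppose $O\le K$ on $[s,t]$.

(a) If $\ell(\cdot,\delta,\cdot)\le2\delta y$ on $S^1\times[s,t]$, then $w(\cdot,t)\le G(y)+\delta^2\big(K+\frac y{t-s}\big)$.

(b) If $\ell(\cdot,\delta,\cdot)\ge2\delta y$ on $S^1\times[s,t]$, then $w(\cdot,t)\ge G(y)-\delta^2\big(K+\frac y{t-s}\big)$.
\end{lemma}

\begin{proof}
Fix $c>\delta\big(K+\frac y{t-s}\big)$ and let $e(\tau)=2\delta y\,(t-\tau)/(t-s)$.

(a) It suffices to show $w(\cdot,t)\le H:=G(y)+c\delta$. This is trivial if $H\ge\sup G$. Otherwise $\phi(x)=G^{-1}(H-cx)\ge y$ is defined on $[0,\delta]$. Consider
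\[
Z(\theta,x,\tau)=\ell(\theta,x,\tau)-2\int_0^x\phi(\xi)\,d\xi-e(\tau)\quad\text{on }S^1\times[0,\delta]\times[s,t].
\]
Then $Z\le0$ when $x=0$, $x=\delta$ or $\tau=s$. Suppose $Z$ has a positive maximum. At that point $Z_\theta=Z_x=0$, which gives
\[
\rho(\theta+x)=\rho(\theta-x)=\phi(x).
\]
So $G'(\rho)$ takes the same value at both ends of the arc. The inequality $Z_{xx}\le0$ reads $\rho_\theta(\theta+x)-\rho_\theta(\theta-x)\le2\phi'(x)$, and hence
\[
w_\theta(\theta+x)-w_\theta(\theta-x)\le2G'(\phi)\phi'=-2c .
\]
By \eqref{eq},
\[
0\le Z_\tau=w_\theta(\theta+x)-w_\theta(\theta-x)+\int_{\theta-x}^{\theta+x}(w-\mu)-e'\le-2c+2\delta K+\frac{2\delta y}{t-s}<0,
\]
a contradiction. Thus $Z\le0$. Set $\tau=t$, divide by $2x$ and let $x\to0$ to get $\rho(\cdot,t)\le\phi(0)$.

(b) Let $H=G(y)-c\delta$. We may assume $H>\inf G$. Put $\phi(x)=G^{-1}(H+cx)\le y$ and $Z=2\int_0^x\phi-\ell-e$. Again $Z\le0$ when $x=0$, $x=\delta$ or $\tau=s$. At a positive maximum, $\rho(\theta\pm x)=\phi(x)$ and $w_\theta(\theta+x)-w_\theta(\theta-x)\ge2c$. This gives the same contradiction, so $\rho(\cdot,t)\ge\phi(0)$.
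\end{proof}

The factor $\delta^2$ allows us to combine the two lemmas.

\begin{lemma}\label{speed}
There are $\delta\in(0,1]$ and $C$, depending only on $L_0$ and $A_0$, such that
\[
O(t)+P(t)\le C\Big(\Gamma+\frac1t\Big)\ \text{ on }(0,T),\qquad \Gamma=G\Big(\frac{L_0}{2\delta}\Big)-G\Big(\frac d4\Big)>0 .
\]
In particular $|w|+|\mu|\le C_2(1+1/t)$, where $C_2$ depends only on $L_0$, $A_0$ and $F|_{(0,4/d]}$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ with $8C_1\delta^2\le1$. Lemma \ref{two}(a) always applies with $y=L_0/2\delta$, and it gives
\[
P(t)\le\Gamma+\delta^2\max_{[s,t]}O+\frac{\delta L_0}{2(t-s)} .
\]
Let $\zeta(t)=\min\{t,1/\Gamma\}$. Fix $t_1<T$, and let $O^*$ and $P^*$ be the maxima of $\zeta O$ and $\zeta P$ on $[0,t_1]$. For $0<t\le t_1$ take $s=t-\zeta(t)/2$, so that $\zeta\ge\zeta(t)/2$ on $[s,t]$. Multiplying the last inequality and that of Lemma \ref{local} by $\zeta(t)$, we obtain
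\[
P^*\le1+2\delta^2O^*+\delta L_0,\qquad O^*\le2C_1(P^*+1).
\]
Hence $O^*\le C_1(4+2L_0)+\frac12O^*$. This bounds $O^*$, and then $P^*$, independently of $t_1$. Finally $|w|\le|G(d/4)|+P+O$.
\end{proof}

\subsection{Long time existence and $C^\infty$ convergence of the flow.}

\begin{lemma}\label{long}
If $T<\infty$, then $k$ is unbounded on $S^1\times[0,T)$. If $F$ is unbounded above, then $T=\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{speed}, $w$ and $\mu$ are bounded on $[0,T)$. At a spatial maximum of $\rho$ we have $\rho_t\le w-\mu$, so $\rho$ is bounded above on finite time intervals. The first claim now follows from (R). If $F$ is unbounded above, the bound on $F(k)=-w$ bounds $k$.
\end{proof}

\begin{lemma}\label{eventual}
Suppose $T=\infty$. Then $\Delta=L^2-4\pi A$ decays exponentially. Moreover, there is $T_0$, depending only on $L_0$, $A_0$ and $F|_{(0,4/d]}$, such that
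\[
d/4\le\rho\le2L_0\quad\text{for }t\ge T_0 .
\]
\end{lemma}

\begin{proof}
Write $\rho=\bar\rho+\sum_{|n|\ge2}\rho_ne^{in\theta}$. From $A=\frac12\int u\rho$ and \eqref{LA} we get
\begin{equation}\label{Delta}
\Delta=4\pi^2\sum_{|n|\ge2}\frac{|\rho_n|^2}{n^2-1},\qquad
\Delta'=-4\pi\int\big(G(\rho)-G(\bar\rho)\big)(\rho-\bar\rho).
\end{equation}
Let $g=\min_{[d,L_0]}G'$ and $I=\int(\bar\rho-\rho)_+=\frac12\int|\rho-\bar\rho|$. Where $\rho<\bar\rho$, \eqref{mean} gives
\[
G(\bar\rho)-G(\rho)\ge G(\bar\rho)-G\Big(\frac{\rho+\bar\rho}2\Big)\ge\frac g2(\bar\rho-\rho).
\]
So $\Delta'\le-gI^2$ by the Cauchy--Schwarz inequality. Also $|\rho_n|\le I/\pi$ and $\sum_{|n|\ge2}(n^2-1)^{-1}=\frac32$, so $\Delta\le6I^2$. Therefore $\Delta\le L_0^2e^{-gt/6}$.

Let $K$ be the bound for $O$ on $[1,\infty)$ given by Lemma \ref{speed}. Choose $\varepsilon\in(0,1]$ so small that
\[
G(d/2)-\varepsilon^2(K+d/2)\ge G(d/4),\qquad G(L_0)+\varepsilon^2(K+L_0)\le G(2L_0).
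\]
For Lipschitz $\chi$, the first formula in \eqref{Delta} gives $|\int\chi(\rho-\bar\rho)|\le\sqrt\Delta\,\|\chi'\|$. Apply this to the tent function of height one on $[\theta-\varepsilon,\theta+\varepsilon]$. Apply it also to the trapezoid which equals one on that interval and vanishes outside $[\theta-2\varepsilon,\theta+2\varepsilon]$. The result is
\[
\varepsilon\bar\rho-\sqrt{2\Delta/\varepsilon}\le\ell(\theta,\varepsilon,t)\le3\varepsilon\bar\rho+\sqrt{2\Delta/\varepsilon}.
\]
Choose $T_0\ge2$ so that $\sqrt{2\Delta/\varepsilon}\le\varepsilon d$ for $t\ge T_0-1$. Then $\varepsilon d\le\ell(\theta,\varepsilon,t)\le2\varepsilon L_0$ for those times. Lemma \ref{two} on $[t-1,t]$, with $\varepsilon$ in place of $\delta$, finishes the proof.
\end{proof}

\begin{lemma}\label{conv}
If $T=\infty$, the solution converges to a fixed circle and \eqref{rate} holds.
\end{lemma}

\begin{proof}
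By Lemma \ref{eventual} and (R), all derivatives of $\rho$ are uniformly bounded. Let $R=\lim\bar\rho(t)$. By \eqref{Delta}, $\sqrt\Delta$ is equivalent to the $H^{-1}$ norm of $\rho-\bar\rho$, and by \eqref{LA}, $|\bar\rho'|\le O\le C\max|\rho-\bar\rho|$. Interpolation therefore shows that
\begin{equation}\label{interp}
\Delta\le Ce^{-2\beta t}\ \Longrightarrow\ \|\rho-R\|_{C^m}\le C_me^{-3\beta t/4}\ \text{ for all }m .
\end{equation}
The hypothesis holds for some $\beta>0$. Since $\|\rho-\bar\rho\|^2\ge3\Delta/2\pi$, \eqref{Delta} gives for large $t$
\[
\Delta'\le-6\big(G'(R)-Ce^{-3\beta t/4}\big)\Delta .
\]
As $3G'(R)=\omega$, we may take $\beta=\omega$ in \eqref{interp}.

The remainder $N=G(\rho)-G(R)-G'(R)(\rho-R)$ is quadratic in $\rho-R$, so $\|N\|_{C^m}\le C_me^{-3\omega t/2}$. For $|n|\ge2$ the Fourier coefficients satisfy
\[
\rho_n'=-(n^2-1)\big(G'(R)\rho_n+N_n\big),\qquad (n^2-1)G'(R)\ge\omega .
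\]
Hence
\[
e^{\omega t}|\rho_n(t)|\le|\rho_n(0)|+n^2\int_0^\infty e^{\omega\tau}|N_n|\,d\tau\le C_m|n|^{-m}
\]
for every $m$. Thus $\rho-\bar\rho$, and with it $u_t=w-\mu$, is bounded by $C_me^{-\omega t}$ in each $C^m$. Integrating in time gives \eqref{rate} with a limit satisfying $u_\infty''+u_\infty=R$. This is the support function of a circle of radius $R$.
\end{proof}

Theorem \ref{A} follows from Lemmas \ref{long} and \ref{conv}. In the LP and AP cases, the conserved quantity determines $R$.

\section{Bounded speed; the proof of Theorem \ref{B}.}

The last assertion of Theorem \ref{B} follows from Lemmas \ref{long} and \ref{conv}. For the first, consider convex bodies $\K$ which have a corner and contain a disc whose boundary shares an arc with $\partial\K$. These bodies are dense: add a small disc to a polygon, in the Minkowski sense, and take the convex hull with a nearby exterior point. Smooth convex curves approximate every convex body. By Lemma \ref{long}, it therefore suffices to prove the following.

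\begin{lemma}
Let $F$ be bounded above, and let $\K$ be as above, with support function $h$. There are $\eta,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, every smooth convex initial curve with $|u(\cdot,0)-h|\le\varepsilon$ has $T\le5\varepsilon/\eta$.
\end{lemma}

\begin{proof}
Adding the same constant to $G$ and $\mu$, we may assume $G(0+)=0$. Then $w>0$, and $\mu>0$ by \eqref{adm}. Put $M(t)=\int_0^t\mu\,d\tau\ge0$, so that $(u+M)_t=w>0$.

Place the corner at the origin and rotate so that $h=0$ on $[-2a,2a]$, where $0<a<\pi/4$. Let $D_0$ be the diameter of $\K$. Let the disc have center $p$ and radius $r$, and let $\Theta$ be the interval of normal angles of the shared arc. Set
\[
\eta=\frac{(1-\cos a)\,|\Theta|\,G(r/2)}{4\pi}.
\]

\emph{Step 1: an upper bound for $M$.} Take a smooth function $\chi$ on $S^1$ which vanishes on $[-a,a]$, is positive elsewhere, and is at least $1$ outside $(-2a,2a)$. Choose $y>0$ with $G(2y)<\eta$. The compact set $S=\{(D_0+1)(\chi''+\chi)\ge y\}$ does not meet $[-a,a]$. So there is $B>0$ with
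\[
B\chi>G\big(y+(D_0+1)\max(\chi''+\chi)\big)\quad\text{on }S .
\]
Choose $t_*>0$, and then $\varepsilon_0>0$, so small that
\[
Bt_*\le1,\quad 2\varepsilon_0+\eta t_*\le y,\quad \varepsilon_0+\frac{3\varepsilon_0+\eta t_*}{1-\cos a}\le\frac r2,\quad 5\varepsilon_0<\eta t_* .
\]
From now on $t<\min\{t_*,T\}$. We claim that
\[
u+M<\beta:=2\varepsilon+\eta t+(D_0+Bt)\chi .
\]
This holds at $t=0$. At a first point of contact we would have
\[
G(\rho)\ge\beta_t=\eta+B\chi,\qquad \rho\le\beta_{\theta\theta}+\beta-M\le y+(D_0+1)(\chi''+\chi)_+ .
\]
Off $S$ the second inequality gives $G(\rho)<\eta$, and on $S$ it gives $G(\rho)<B\chi$. Both contradict the first, and the claim follows.

In particular $u(\pm a,t)\le2\varepsilon+\eta t-M$. Since $u+M$ increases in time, $u(0,t)\ge-\varepsilon-M$. Every support function satisfies $u(a)+u(-a)\ge2u(0)\cos a$. Therefore
\begin{equation}\label{Mup}
(1-\cos a)M(t)\le3\varepsilon+\eta t .
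\end{equation}

\emph{Step 2: a lower bound for $M$.} Let $f=u-\langle p,(\cos\theta,\sin\theta)\rangle$. Then $f(\cdot,0)\ge r-\varepsilon$ everywhere, and $f(\cdot,0)\le r+\varepsilon$ on $\Theta$. Since $f+M$ increases in time, \eqref{Mup} gives $f\ge r-\varepsilon-M\ge r/2$. At a spatial minimum of $f$ we have $\rho\ge f\ge r/2$. Hence $\min(f+M)\ge r-\varepsilon+G(r/2)t$, and so
\[
\int_0^tw\,d\tau=f+M-f(\cdot,0)\ge G(r/2)t-2\varepsilon\quad\text{on }\Theta .
\]
By \eqref{adm} and $w>0$, it follows that $M(t)\ge\frac{|\Theta|}{2\pi}\big(G(r/2)t-2\varepsilon\big)$. Thus $(1-\cos a)M\ge2\eta t-2\varepsilon$. Together with \eqref{Mup}, this gives $\eta t\le5\varepsilon$ for all $t<\min\{t_*,T\}$. Since $5\varepsilon<\eta t_*$, we conclude that $T\le5\varepsilon/\eta$.
\end{proof}

\section{Weak solutions; the proof of Theorem \ref{C}.}\label{weak}

For a convex body with support function $u$, the distribution $\rho=u_{\theta\theta}+u$ is a nonnegative measure of mass $L$. Let $\K_t$, $t\ge0$, be a Hausdorff-continuous family of convex bodies. We call it a \emph{weak solution} of the LP or AP flow if there is a function $w\in L^2_{loc}((0,\infty);H^1(S^1))$, locally bounded for $t>0$, with the following two properties on $S^1\times(0,\infty)$. First, in the sense of distributions,
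\begin{equation}\label{w1}
u_t=w-\mu,\qquad \mu=\frac1{2\pi}\int w\,d\theta\ \ \text{(LP)},\qquad \mu=\frac1L\int w\,d\rho\ \ \text{(AP)}.
\end{equation}
Second, in the sense of measures,
\begin{equation}\label{w2}
\big(w-G(y)\big)(\rho-y)\ge0\quad\text{for every }y>0 .
\end{equation}
This is the usual monotonicity formulation of the relation $w=G(\rho)$; see \cite{Br}. Where $\rho$ is continuous and positive, it is equivalent to that relation. At a corner it says that the speed $-w$ is at least $F(\infty)$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $h$ be the support function of $\K_0$. Let $L_0$ be twice its perimeter and $A_0$ half its area. Choose smooth convex curves with support functions $u_0^j\to h$ uniformly. Choose speeds $F_j$ which are unbounded above and equal $F$ on $(0,j]$, taking $F_j=F$ if $F$ is unbounded above. Theorem \ref{A} provides global solutions $u^j$ of the LP (or AP) flow with speed $F_j$. For large $j$, the constants $C_2$ and $T_0$ of Lemmas \ref{speed} and \ref{eventual} do not depend on $j$.

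\emph{Step 1: equicontinuity at $t=0$.} Let $0<\varepsilon\le1/4$. Choose a smooth support function $\beta_-$ with $h-\varepsilon<\beta_-<h$ and $\beta_-''+\beta_-\ge5c$, where $0<c\le\varepsilon$. Then choose a smooth $\beta_+$ with $h<\beta_+<h+c$. Put $y_+=\max(\beta_+''+\beta_+)+2$, and fix $C_*>|G(c)|+|G(y_+)|$. Take $j$ so large that
\[
u^j_0-\varepsilon<\beta_-<u_0^j<\beta_+<u_0^j+c
\]
and $G_j=G$ on $[c,\infty)$. We drop the index $j$ and put $M=\int_0^t\mu\,d\tau$.

As long as $t\le c/C_*$ and $-1\le M\le3c$, we have
\[
\beta_--C_*t<u+M<\beta_++C_*t .
\]
Indeed, at a first contact with the upper barrier $\rho\le y_+$, so $(u+M)_t<C_*$. At a first contact with the lower barrier $\rho\ge5c-c-3c=c$, so $(u+M)_t>-C_*$. Both are impossible. Hence
\[
u_0-2\varepsilon\le u+M\le u_0+2c .
\]
The area does not decrease, so the right inequality forces $M\le2c$. The length does not increase, so integrating the left inequality gives $M\ge-2\varepsilon$. Thus $M$ never reaches $-1$ or $3c$, and $|u-u_0|\le4\varepsilon$ on $[0,c/C_*]$.

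\emph{Step 2: compactness.} By Lemma \ref{speed}, $|u_t^j|\le C_2(1+1/t)$. Locally bounded support functions are uniformly Lipschitz in $\theta$. With Step 1, a subsequence of $u^j$ converges locally uniformly on $S^1\times[0,\infty)$. The limit $u$ is the support function of a continuous family of convex bodies $\K_t$ starting from $\K_0$. Moreover $u^j_\theta\to u_\theta$ strongly in $L^2_{loc}$, because $f=u^j-u^i$ satisfies
\[
\int f_\theta^2=\int f^2-\int f(\rho^j-\rho^i)\le2\pi\max f^2+2L_0\max|f| .
\]
Let $\Psi_j(y)=\int_1^yG_j(\xi)\,d\xi$. On a compact time interval in $(0,\infty)$, the bound on $w^j$ gives $|\Psi_j(\rho^j)|\le C(1+\rho^j)$. So $\int\Psi_j(\rho^j)$ is uniformly bounded there. Since
\[
\frac d{dt}\int\Psi_j(\rho^j)=-\int(w^j_\theta)^2+\int w^j(w^j-\mu^j),
\]
the $w^j$ are bounded in $L^2_{loc}((0,\infty);H^1)$. Along a subsequence they converge weakly to a locally bounded function $w$.

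\emph{Step 3: the limit.} For smooth $\varphi$ with compact support in $S^1\times(0,\infty)$,
\[
\iint\varphi w^j\rho^j=\iint\big[\varphi w^ju^j-(\varphi w^j)_\theta u^j_\theta\big]\longrightarrow\iint\varphi w\,d\rho\,dt ,
\]
since each term pairs a weakly convergent factor with a strongly convergent one. The lengths converge locally uniformly, so \eqref{w1} passes to the limit. So does \eqref{w2}, which holds for $(w^j,\rho^j)$ once $j>1/y$. The length (or area) is preserved in the limit.

For $t\ge T_0$ we have $d/4\le\rho^j\le2L_0$, and $G_j=G$ on this range. By (R), $u$ is a smooth convex solution for $t>T_0$, and Lemma \ref{conv} applies to it. If $F$ is unbounded above, Lemma \ref{speed} gives $\rho^j\ge c(t)>0$ uniformly in $j$, so $\partial\K_t$ is $C^{1,1}$ for $t>0$. Finally, if $\partial\K_0$ is a smooth convex curve, take $u_0^j=h$. On each compact subinterval of $[0,T)$, uniqueness then shows that $u^j$ equals the smooth solution for all large $j$.
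\end{proof}

\section{Appendix; optimality of the rate.}

\begin{lemma}
In Theorem \ref{A}, let $X_0$ be a noncircular ellipse. Then $\|u(\cdot,t)-u_\infty\|_{C^0}\ge ce^{-\omega t}$ for some $c>0$.
\end{lemma}

\begin{proof}
Choose the axes so that $\rho(\cdot,0)$ is even, $\pi$-periodic and decreasing on $[0,\pi/2]$. The symmetries persist by uniqueness. So $z=\rho_\theta$ vanishes at $0$ and $\pi/2$, and it solves $z_t=(G'(\rho)z)_{\theta\theta}+G'(\rho)z$. By the maximum principle and symmetry, $\rho_\theta\sin2\theta\le0$ everywhere. The quantity
\[
J(t)=\int\rho\cos2\theta=-\frac12\int\rho_\theta\sin2\theta
\]
is positive at $t=0$. By \eqref{eq} and \eqref{rate},
\[
J'=\frac32\int G'(\rho)\rho_\theta\sin2\theta\ge-3\max G'(\rho)\,J\ge-\big(\omega+Ce^{-\omega t}\big)J .
\]
Hence $J\ge c'e^{-\omega t}$ with $c'>0$. Since $J=-3\int(u-u_\infty)\cos2\theta$, the lemma follows.
\end{proof}

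\begin{thebibliography}{GPT2}
\small
\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, J. Differential Equations 246 (2009).
\bibitem[BS]{BS} M. C. Bertini and C. Sinestrari, Volume preserving non homogeneous mean curvature flow of convex hypersurfaces, Ann. Mat. Pura Appl. 197 (2018); arXiv:1610.07436.
\bibitem[Br]{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem[Ga]{Ga} M. Gage, On an area-preserving evolution equation for plane curves, Contemp. Math. 51 (1986).
\bibitem[GH]{GH} M. Gage and R. S. Hamilton, The heat equation shrinking convex plane curves, J. Differential Geom. 23 (1986).
\bibitem[GP]{GP} L. Gao and S. Pan, Evolving convex curves by a generalized length-preserving flow, arXiv:2012.11549.
\bibitem[GPT1]{GPT1} L. Gao, S. Pan and D.-H. Tsai, On a length-preserving inverse curvature flow of convex closed plane curves, J. Differential Equations 269 (2020).
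\bibitem[GPT2]{GPT2} L. Gao, S. Pan and D.-H. Tsai, On an area-preserving inverse curvature flow of convex closed plane curves, J. Funct. Anal. 280 (2021).
\bibitem[LSU]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem[LT]{LT} Y.-C. Lin and D.-H. Tsai, Application of Andrews and Green--Osher inequalities to nonlocal flow of convex plane curves, J. Evol. Equ. 12 (2012).
\bibitem[LW]{LW} Z. Liu and G. Wei, Anisotropic-length-preserving weighted anisotropic curvature flows, arXiv:2609.24431.
\bibitem[MZ]{MZ} L. Ma and A. Zhu, On a length preserving curve flow, Monatsh. Math. 165 (2012).
\bibitem[S]{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, Cambridge Univ. Press, 1993.
\bibitem[Si]{Si} C. Sinestrari, Convex hypersurfaces evolving by volume preserving curvature flows, Calc. Var. Partial Differential Equations 54 (2015).
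\bibitem[TW]{TW} D.-H. Tsai and X.-L. Wang, On length-preserving and area-preserving nonlocal flow of convex closed plane curves, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1408.1805.
\bibitem[T]{T} K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature, Comm. Pure Appl. Math. 38 (1985).
\end{thebibliography}

\end{document}
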